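\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\rd{\mathbb{R}^d}
\def\rdd{\mathbb{R}^{2d}}
\def\Sj{M^{\infty,1}}
\def\FM{\mathcal{FM}}
\def\cK{\mathcal{K}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Feynman--Trotter kernels for singular potentials]{On the convergence of the Feynman--Trotter kernels for singular potentials: Coulomb systems and sharp regularity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicola and Trapasso proved that the integral kernels in the Feynman--Trotter formula converge locally uniformly when a quadratic Hamiltonian is perturbed by a potential in the Sj\"ostrand class. Such a potential is bounded and continuous. For positive definite kinetic energy, and up to the first conjugate time, we prove convergence for a much larger class of many-body potentials, which allows singularities $|x|^{-\beta}$ in $\R^\nu$ for all $\beta<\min\{2,\nu\}$. In particular, the time-sliced path integral of any atom or molecule converges pointwise, at every positive time, to a bounded continuous propagator. We also treat rough potentials beyond the first conjugate time, where the answer is arithmetic. For the free particle and the harmonic oscillator in $\rd$ we find the exact H\"older threshold for convergence at every non-exceptional time $t$. It is $d/2-1$ for the free particle and for the oscillator with $t<\pi$. For the oscillator with $t>\pi$ it is $d/2-1/\mu$, where $\mu$ is the irrationality exponent of $t/\pi$.
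\end{abstract}
\maketitle

\section{Introduction and main results}

Feynman \cite{Fey} described the amplitude for a quantum particle to go from $y$ to $x$ as a limit of integrals over polygonal paths. His prescription concerns the value of a kernel at a point, while most of its rigorous versions concern operators on $L^2$. This paper asks for which potentials the prescription is literally correct.

\subsection{The sequential approach to path integrals}
Let $H_0$ be the Weyl quantization of a real quadratic form $a(x,\xi)$ on $\rdd$, and put $U_0(t)=e^{-itH_0}$. Following Nelson \cite{Nel}, the propagator of $H_0+V$ is approximated by
\[
E_n(t)=\big(e^{-i\frac tnH_0}e^{-i\frac tnV}\big)^n .
\]
For $H_0=-\triangle/2$, the kernel $e_{n,t}(x,y)$ of $E_n(t)$ is Feynman's integral over polygons with $n$ sides. We take $t>0$ throughout.

Write the classical flow of $a$ as $\left(\begin{smallmatrix}A_t&B_t\\C_t&D_t\end{smallmatrix}\right)$. The set of \emph{exceptional times} is
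\[
Z=\{\sigma\ge0:\det B_\sigma=0\}.
\]
At these times the kernel of $U_0$ itself is not a function. Our starting point is the following part of the main theorem of Nicola and Trapasso, in which $\Sj$ is the Sj\"ostrand class (see Section \ref{sec sj}).

\begin{theorem}[{\cite[Thm.\ 1.3]{NT}}]\label{thm NT}
If $V\in\Sj(\rd)$ and $t\notin Z$, then the kernels $e_{n,t}$ are continuous and converge to the kernel of $e^{-it(H_0+V)}$ uniformly on compact subsets of $\rdd$.
\end{theorem}

Functions in $\Sj$ are bounded and continuous, and locally they are Fourier transforms of integrable functions. On the Sobolev and H\"older scales, Theorem \ref{thm NT} therefore requires more than $d/2$ derivatives.

To our knowledge, this class has not been enlarged since. Feichtinger, Nicola and Trapasso \cite{FNT} treat all bounded potentials and all times, but with convergence in a weak-$*$ topology of distributions. Trapasso \cite{Tra} obtains rates for a different approximation scheme, again for bounded potentials, and mentions the removal of boundedness as a goal. Fujiwara's earlier theorem \cite{Fuj} concerns smooth potentials, short times and piecewise classical paths. More is known about the \emph{exact} kernel. Yajima \cite{Yaj} proved that it is bounded and continuous for a class of potentials containing the Coulomb potential in $\R^3$, and sharp dispersive bounds for the hydrogen atom are given in \cite{GJZ}.

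\subsection{Main results}
From now on the kinetic energy is positive definite, that is,
\begin{equation}\label{eq a}
H_0=\tfrac12(D-\Omega x)\cdot G(D-\Omega x)+q(x),\qquad D=-i\nabla,
\end{equation}
where $G$ is a positive definite matrix, $\Omega$ is a real matrix and $q$ is a real quadratic form. Then $Z$ is discrete, and we let $t_*=\inf(Z\setminus\{0\})\in(0,\infty]$ be the \emph{first conjugate time}. If $\Omega=0$ and $q=0$, then $t_*=\infty$.

For a function $v$ on $\R^\nu$ and $\tau>0$ set
\[
K(\tau,v)=\inf\big\{\|b\|_{\Sj}+\tau^{-\nu/2}\|f\|_{L^1}:v=b+f\big\},
\]
and define
\[
\cK(\R^\nu)=\Big\{v:\int_0^1K(\tau,v)\,d\tau<\infty\Big\}.
\]
This may be viewed as a real-time counterpart of the Kato class \cite{Sim}. By Lemma \ref{lem ex}, it contains:
\begin{itemize}
\item the whole of $\Sj(\R^\nu)$;
\item $|x-x_0|^{-\beta}$, for $0<\beta<\min\{2,\nu\}$;
\item every compactly supported $v\in H^s(\R^\nu)$ with $s>\nu/2-1$, $s\ge0$;
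\item the whole of $L^1(\R)$, if $\nu=1$.
\end{itemize}

Let $d=N\nu$ and write $x=(x^1,\dots,x^N)$ with $x^i\in\R^\nu$. A non-zero $\ell\in\R^N$ defines the map $\ell x=\sum_i\ell_ix^i$ from $\rd$ onto $\R^\nu$. We call $V$ \emph{admissible} if it is a finite sum
\begin{equation}\label{eq V}
V(x)=V_0(x)+\sum_\alpha v_\alpha(\ell_\alpha x),
\end{equation}
with $V_0\in\Sj(\rd)$ complex-valued and $v_\alpha\in\cK(\R^\nu)$ real-valued. This covers external potentials and pair interactions, and $N=1$ is allowed. The rightmost factor of $E_n(t)$ only multiplies the kernel, so we write
\[
e_{n,t}(x,y)=r_{n,t}(x,y)\,e^{-i\frac tnV(y)} .
\]

\begin{theorem}\label{thm main}
Let $V$ be admissible and $0<t\le T<t_*$.
\begin{enumerate}
\item The kernels $r_{n,t}$ are continuous, and $|r_{n,t}(x,y)|\le Ct^{-d/2}$ with $C$ independent of $n,t,x,y$.
\item $r_{n,t}$ converges to a function $u_t$ uniformly on compact subsets of $\rdd$. Hence $e_{n,t}(x,y)\to u_t(x,y)$ whenever $V(y)$ is finite, uniformly on compact sets on which $V(y)$ is bounded.
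\item $u_t$ is the kernel of $e^{-it(H_0+V)}$ in each of the following cases: $V$ is bounded; $V$ is real and $H_0+V$ is essentially self-adjoint on $D(H_0)\cap D(V)$; $V$ is real, $q\ge0$, and $H_0+V$ is the form sum.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor coulomb}
On $\R^{3N}$ let $H_0=-\sum_i\triangle_{x^i}/(2m_i)$, with $m_i>0$, and
\[
V(x)=\sum_{i<j}\frac{c_{ij}}{|x^i-x^j|}+\sum_{i,k}\frac{c'_{ik}}{|x^i-R_k|},
\]
with finitely many centres $R_k\in\R^3$ and arbitrary real coefficients. For every $t>0$ the kernel $u_t$ of $e^{-it(H_0+V)}$ is bounded and continuous, and $|u_t|\le C_Tt^{-3N/2}$ for $t\le T$. Moreover $e_{n,t}(x,y)\to u_t(x,y)$, locally uniformly on the set where $y$ is not a collision configuration.
\end{corollary}

A constant magnetic field or a harmonic trap may be added if $t<t_*$. For interacting particles we have not found even the boundedness of $u_t$ in the literature.

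After the first conjugate time, the gaps $mt/n$ between slicing times can come very close to $Z$, and arithmetic enters. The \emph{irrationality exponent} of $\omega\in\R$ is the supremum of the $\mu$ such that $0<|\omega-m/n|<n^{-\mu}$ for infinitely many pairs of integers $m$ and $n\geq1$. It equals $1$ for rational numbers, is at least $2$ for irrational ones, equals $2$ almost everywhere, and is $\infty$ for Liouville numbers.

Let $\mu(t)$ be the largest irrationality exponent of the numbers $z/t$ with $z\in Z\cap(0,t)$, and let $\mu(t)=1$ if there are none. Let $\Sigma$ be the set of finite sums of elements of $Z$, which is again discrete. By \emph{the oscillator} we mean $H_0=(-\triangle+|x|^2)/2$. For it $\Sigma=Z=\{0,\pi,2\pi,\dots\}$, and $\mu(t)$ is the irrationality exponent of $t/\pi$ when $t>\pi$.

\begin{theorem}\label{thm long}
Let $t\notin\Sigma$. Assume that $z/t$ is irrational for all $z\in Z\cap(0,t)$, or that $H_0$ is the oscillator. Let $V\in H^s(\rd)$ be continuous and compactly supported, with
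\[
s>\frac d2-\frac1{\mu(t)} .
\]
Then the kernels $e_{n,t}$ are continuous and uniformly bounded, and they converge to the kernel of $e^{-it(H_0+V)}$ uniformly on compact sets.
\end{theorem}

In particular, $s>(d-1)/2$ suffices for almost every $t$. The exponent cannot be improved. Let $X^\alpha$ be the Banach space of real $C^\alpha$ functions supported in $\{1\le|x|\le2\}$.

\begin{theorem}\label{thm sharp}
Let $H_0$ be $-\triangle/2$ or the oscillator, let $t\notin Z$, and let
\[
0<\alpha<\frac d2-\frac1{\mu(t)} .
\]
Then $\sup_n|e_{n,t}(0,0)|=\infty$ for all $V$ in a residual subset of $X^\alpha$.
\end{theorem}

Compactly supported $C^\alpha$ functions lie in $H^s$ for $s<\alpha$. So for these two Hamiltonians, Theorems \ref{thm long} and \ref{thm sharp} give the exact threshold at \emph{every} non-exceptional time.

Theorem \ref{thm sharp} also rules out two natural extensions of Theorem \ref{thm main}. First, for $d\ge3$ one cannot replace $\cK$ by the Kato class, or even by the continuous compactly supported functions. For $d=3$ and $H_0=-\triangle/2$ the exact kernel is bounded for all small $V\in X^\alpha$ by \cite{RoS}, so the divergence is caused by the time slicing. Second, the condition $t<t_*$ cannot be replaced by $t\notin Z$. For the oscillator at Liouville multiples $t>\pi$ of $\pi$, the $d/2$ derivatives in Theorem \ref{thm NT} are needed.

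Some questions remain open here. We do not decide the endpoint $\alpha=d/2-1/\mu(t)$, we give no rates, and we do not treat non-quadratic potentials growing at infinity. Our convergence is locally uniform, whereas for $V\in\Sj$ the paper \cite{NT} also gives convergence in $(\mathcal FL^1)_{\rm loc}$.

We finish with the method. We expand $E_n(t)$ as a discrete Dyson series and split each occurrence of the potential into a regular part and an integrable part, at a scale fixed by the distance to another interaction time. The resulting bounds make the kernels Lipschitz in $V$, uniformly for large $n$, and Theorem \ref{thm NT} supplies convergence on a dense set.

Several ingredients have antecedents. Plane-wave expansions of the potential are classical \cite{AHM}, and they were combined with dispersive bounds by Journ\'e, Soffer and Sogge \cite{JSS}. Fresnel integrals of Sj\"ostrand functions were estimated with Gaussian windows, with explicit dependence on the dimension, in \cite{MNT}. The summation over times is modelled on Khas'minskii's lemma (see \cite{Sim}). Testing the first Born term on oscillating potentials, together with a category argument, is the approach of Goldberg and Visan \cite{GV} to the failure of dispersive estimates.

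Sections \ref{sec prel} and \ref{sec tech} contain preliminary material and technical lemmas. Theorem \ref{thm main} and Corollary \ref{cor coulomb} are proved in Section \ref{sec main}, Theorem \ref{thm long} in Section \ref{sec long}, and Theorem \ref{thm sharp} in Section \ref{sec sharp}.

\section{Preliminary results}\label{sec prel}

\subsection{Notation}
We always put $h=t/n$. The letters $c,C$ denote positive constants which are independent of $n$, of the order $k$ of a Dyson term, and of the interaction times. We write $\FM$ for the algebra of functions $\int e^{i\xi\cdot x}dm(\xi)$, with $m$ a finite complex measure, normed by the total variation of $m$. This norm is invariant under dilations. Our normalization of the Weyl quantization differs from that of \cite{NT} only by a rescaling of $\xi$.

\subsection{The Sj\"ostrand class}\label{sec sj}
Let $g$ be the standard Gaussian probability density on $\rd$. A temperate distribution $b$ belongs to $\Sj(\rd)$ if
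\[
\int\sup_z|\langle b,e^{i\xi\cdot}g(\cdot-z)\rangle|\,d\xi<\infty.
\]
We use the following facts; see \cite{Gro} and \cite[Secs.\ 2--3]{NT}.

The space $\Sj$ is a Banach algebra under pointwise multiplication, and $\FM\hookrightarrow\Sj\hookrightarrow L^\infty$. We fix an equivalent norm which is submultiplicative, invariant under conjugation, and satisfies $\|1\|_{\Sj}=1$. Tensoring with $1$ and invertible linear changes of variables are bounded operations, so $b\mapsto b\circ\ell$ is bounded from $\Sj(\R^\nu)$ to $\Sj(\rd)$. Finally, inversion of the short-time Fourier transform gives
\begin{equation}\label{eq inv}
b(x)=\iint\beta(z,\xi)e^{i\xi\cdot x}g(x-z)\,dz\,d\xi,\qquad\int\sup_z|\beta(z,\xi)|\,d\xi\le C\|b\|_{\Sj}.
\end{equation}

\subsection{Quadratic Hamiltonians}
For $\sigma\notin Z$ the kernel of $U_0(\sigma)$ is
\begin{equation}\label{eq u0}
u^0_\sigma(x,y)=c_\sigma|\det(2\pi B_\sigma)|^{-1/2}e^{iS_\sigma(x,y)},\qquad|c_\sigma|=1.
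\end{equation}
Here the real quadratic form $S_\sigma(x,y)$ is the action of the classical path from $y$ to $x$ in time $\sigma$, for the Lagrangian
\[
L(x,\dot x)=\tfrac12\dot x\cdot G^{-1}\dot x+\dot x\cdot\Omega x-q(x).
\]
Moreover, conjugation by $U_0(\sigma)$ maps each phase-space shift $\varphi\mapsto e^{i\xi\cdot x}\varphi(x-z)$ to another one, up to a unimodular constant. See \cite{Fol} for these facts. We set
\[
\rho(\sigma)=\dist(\sigma,Z).
\]

\begin{lemma}\label{lem cl}
\begin{enumerate}[label=(\roman*)]
\item $Z$ is discrete, and $|\det B_\sigma|\ge c\rho(\sigma)^d$ on every bounded interval of $[0,\infty)$.
\item If $T<t_*$, then $\int_0^tL(\gamma,\dot\gamma)\ge c\int_0^t|\dot\gamma|^2$ for all $t\le T$ and $\gamma\in H^1_0((0,t);\rd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Hamilton's equations give $\dot B_\sigma=G(D_\sigma-\Omega B_\sigma)$. Let $z\in Z$ and $0\ne\eta\in\ker B_z$. The flow is invertible and $B_z^\top D_z$ is symmetric, so $D_z\eta$ is non-zero and orthogonal to the range of $B_z$. Since $D_z\eta\cdot\dot B_z\eta=D_z\eta\cdot GD_z\eta>0$, the vector $\dot B_z\eta$ is not in that range. Hence $\det B_\sigma$ vanishes at $z$ to order exactly $\dim\ker B_z\le d$.

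(ii) This is Jacobi's criterion. The lowest Dirichlet eigenvalue of the action on $(0,T)$ is continuous in $T$ and positive for small $T$. It can vanish only if a non-zero classical path vanishes at $0$ and $T$, that is, if $T\in Z$. So it is positive for $T<t_*$, and G\aa rding's inequality gives the claim for $t=T$. For $t<T$, extend $\gamma$ by zero.
\end{proof}

\subsection{Operators and kernels}
For times $0=s_0<s_1<\dots<s_k<s_{k+1}=t$ and bounded functions $F_j$, put
\[
T_s(F_1,\dots,F_k)=U_0(t-s_k)F_kU_0(s_k-s_{k-1})\cdots F_1U_0(s_1).
\]
For bounded $F$ we have the finite Dyson expansion
\begin{equation}\label{eq dyson}
U_0(h)\big[(1+F)U_0(h)\big]^{n-1}=\sum_{k=0}^{n-1}\ \sum_{0<m_1<\dots<m_k<n}T_{(m_1h,\dots,m_kh)}(F,\dots,F).
\end{equation}
We denote the kernel of this operator by $r_n[F]$. Thus $r_{n,t}=r_n[e^{-ihV}-1]$.

A \emph{parent map} is a map $j\mapsto j^*$, from a subset of $\{1,\dots,k\}$ to $\{0,\dots,k+1\}$, which has no fixed points and no cycles.

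\section{Technical lemmas}\label{sec tech}

We begin with the class $\cK$. Note that $K(\tau,v)$ is non-increasing in $\tau$, while $\tau^{\nu/2}K(\tau,v)$ is non-decreasing. If $v$ is real, one may take $b$ and $f$ real in the definition of $K$.

\begin{lemma}\label{lem ex}
\begin{enumerate}[label=(\roman*)]
\item If $0<\beta<\nu$, then $K(\tau,|x|^{-\beta})\le C\tau^{-\beta/2}$.
\item Let $0\le s<\nu/2$, let $F\in H^s(\R^\nu)$ be supported in a fixed ball, and let $\tau$ range in a bounded interval. Then $F=b+f$ with
\[
\|b\|_{\FM}+\tau^{-\nu/2}\|f\|_{L^1}\le C\tau^{s-\nu/2}\|F\|_{H^s},\qquad\|f\|_{L^\infty}\le C\|F\|_{L^\infty}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi\in C_c^\infty$ equal $1$ near $0$, and put $r=\sqrt\tau$. The function $f=|x|^{-\beta}\chi(x/r)$ has $L^1$ norm $Cr^{\nu-\beta}$. The remainder is $\sum_{j\ge0}(2^jr)^{-\beta}\psi(x/2^jr)$, where $\psi(x)=|x|^{-\beta}(\chi(x/2)-\chi(x))\in C_c^\infty$. Its $\FM$ norm is at most $Cr^{-\beta}$.

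(ii) Let $\chi\in C_c^\infty$ equal $1$ on the ball, let $\hat\phi\in C_c^\infty$ equal $1$ near $0$, and put $\phi_\tau=\tau^{-\nu}\phi(\cdot/\tau)$. Take $b=\chi\,(F*\phi_\tau)$ and $f=\chi\,(F-F*\phi_\tau)$. By the Cauchy--Schwarz inequality, $\|b\|_{\FM}\le C\tau^{s-\nu/2}\|F\|_{H^s}$ and $\|f\|_{L^1}\le C\|F-F*\phi_\tau\|_{L^2}\le C\tau^s\|F\|_{H^s}$. The last bound is clear.
\end{proof}

This proves the inclusions listed in the Introduction, since those of $\Sj$ and $L^1(\R)$ are immediate.

\begin{lemma}\label{lem dense}
Let $v\in\cK(\R^\nu)$ be real. There are real decompositions $v=b_\delta+f_\delta$, $0<\delta<1$, with $b_\delta\in\Sj$, such that $K(\tau,f_\delta)\le3K(\tau,v)$ for all $\tau$, and $\int_0^TK(\tau,f_\delta)\,d\tau\to0$ as $\delta\to0$ for every $T<\infty$.
\end{lemma}

\begin{proof}
Choose the decomposition so that $\|b_\delta\|_{\Sj}+\delta^{-\nu/2}\|f_\delta\|_{L^1}\le2K(\delta,v)$. For $\tau\le\delta$ we have $K(\tau,f_\delta)\le K(\tau,v)+\|b_\delta\|_{\Sj}\le3K(\tau,v)$. For $\tau\ge\delta$ we have
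\[
K(\tau,f_\delta)\le2\tau^{-\nu/2}\delta^{\nu/2}K(\delta,v)\le2K(\tau,v).
\]
Since $C_c^\infty\subset\Sj$ is dense in $L^1$, we have $\delta^{\nu/2}K(\delta,v)\to0$. Dominated convergence completes the proof.
\end{proof}

We next introduce a seminorm suited to many-body potentials. Consider finite decompositions
\[
F(x)=\sum_if_i(P_{E_i}x)\,b_i(x),\qquad f_i\in L^1(E_i)\cap L^\infty(E_i),\quad b_i\in\Sj(\rd),
\]
where $P_{E_i}$ is the orthogonal projection onto a subspace $E_i\subset\rd$. If $E_i=\{0\}$, then $f_i$ is a constant and its norm is its modulus. Define
\[
\|F\|_\tau=\inf\sum_i\tau^{-\frac12\dim E_i}\|f_i\|_{L^1(E_i)}\|b_i\|_{\Sj}.
\]
Clearly $\|bF\|_\tau\le\|b\|_{\Sj}\|F\|_\tau$. For $V$ written as in \eqref{eq V}, put
\[
\kappa_V(\tau)=\|V_0\|_{\Sj}+\sum_\alpha K(\tau,v_\alpha).
\]

\begin{lemma}\label{lem exp}
If $V$ is admissible and $0<h\le\tau\le T$, then
\[
\|e^{-ihV}-1\|_\tau\le Ch\,\kappa_V(\tau).
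\]
The constant depends only on the dimensions, the vectors $\ell_\alpha$, and an upper bound for $\int_0^T\kappa_V$.
\end{lemma}

\begin{proof}
By monotonicity, $h\kappa_V(\tau)\le\tau\kappa_V(\tau)\le\int_0^T\kappa_V\le C$. Choose real decompositions $v_\alpha=b_\alpha+f_\alpha$ which attain $K(\tau,v_\alpha)$ up to a factor $2$. Put $b=V_0+\sum b_\alpha\circ\ell_\alpha$ and $\varphi_\alpha=e^{-ihf_\alpha}-1$. Then $\|b\|_{\Sj}\le C\kappa_V(\tau)$, $|\varphi_\alpha|\le2$, $\|\varphi_\alpha\|_{L^1}\le h\|f_\alpha\|_{L^1}$, and
\[
e^{-ihV}-1=(e^{-ihb}-1)+e^{-ihb}\sum_{S\ne\emptyset}\ \prod_{\alpha\in S}\varphi_\alpha\circ\ell_\alpha .
\]
The power series gives $\|e^{-ihb}-1\|_{\Sj}\le Ch\kappa_V(\tau)\le C$.

Given $S$, choose $S'\subset S$ such that $(\ell_\alpha)_{\alpha\in S'}$ is a basis of the span of $(\ell_\alpha)_{\alpha\in S}$ in $\R^N$. The product over $S$ is a function of $P_Ex$, where $E=(\bigcap_{\alpha\in S}\ker\ell_\alpha)^\perp$. The map $x\mapsto(\ell_\alpha x)_{\alpha\in S'}$ is an isomorphism of $E$ onto $\R^{\nu|S'|}$. Bounding the factors outside $S'$ by $2$, we obtain
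\[
\Big\|\prod_{\alpha\in S}\varphi_\alpha\circ\ell_\alpha\Big\|_\tau\le C\prod_{\alpha\in S'}h\tau^{-\nu/2}\|f_\alpha\|_{L^1}\le C\big(h\kappa_V(\tau)\big)^{|S'|}\le Ch\kappa_V(\tau).\qedhere
\]
\end{proof}

The next lemma sums the Dyson series. It is used for both convergence theorems.

\begin{lemma}\label{lem sum}
Fix $t$ and $n$, and let $p_1,\dots,p_n$ be seminorms on a vector space of bounded functions. Suppose that for every $k\ge0$ and all integers $0=m_0<m_1<\dots<m_{k+1}=n$ there is a parent map on $\{1,\dots,k\}$ with the following property: for every $F$ in the space, $T_{(m_1h,\dots,m_kh)}(F,\dots,F)$ has a continuous kernel bounded by
\[
C_0C_1^k\prod_{j=1}^kp_{|m_j-m_{j^*}|}(F).
\]
Put $\epsilon_0=(16eC_1)^{-1}$. Suppose that $p_m(F)\le hA+w(m)$, where $A,w\ge0$ and $\sum_mw(m)\le\epsilon_0$, and put $M=C_0(e^{2C_1tA}+2e^2)$. Then $|r_n[F]|\le M$. Moreover,
\[
|r_n[F']-r_n[F]|\le\frac{2M}{\epsilon_0}\,\gamma\qquad\text{whenever}\quad\gamma:=\sum_{m=1}^np_m(F'-F)\le\epsilon_0 .
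\]
\end{lemma}

\begin{proof}
We prove the first bound under the weaker assumption $\sum w\le2\epsilon_0$. Set $w(0)=0$. The product of seminorms is at most
\[
\Theta(m_1,\dots,m_k)=\sum_{J\subset\{1,\dots,k\}}(hA)^{k-|J|}\sum_{*}\prod_{j\in J}w(|m_j-m_{j^*}|),
\]
where the inner sum runs over all parent maps with domain $J$. There are at most $(k+2)^{|J|}$ of these. The function $\Theta$ is symmetric, so its sum over increasing tuples is at most $1/k!$ times its sum over $\{1,\dots,n-1\}^k$.

Fix $J\neq\emptyset$ and a parent map. As there are no cycles, some $j\in J$ is not a parent. Summing over this $m_j$ gives a factor at most $4\epsilon_0$. Remove $j$ from $J$ and repeat. Each variable outside $J$ finally contributes at most $nhA=tA$. Using $(k+2)^k/k!\le e^{k+2}$, we obtain
\[
|r_n[F]|\le C_0\sum_{k\ge0}\frac{C_1^k\,(tA+4(k+2)\epsilon_0)^k}{k!}\le C_0\Big(e^{2C_1tA}+e^2\sum_{k\ge0}(8eC_1\epsilon_0)^k\Big)=M.
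\]

This bound applies to $F+\zeta(F'-F)$ for all complex $\zeta$ with $|\zeta|\gamma\le\epsilon_0$. At each point $(x,y)$, the kernel $r_n[F+\zeta(F'-F)]$ is a polynomial in $\zeta$. The Schwarz lemma gives the second bound.
\end{proof}

\begin{lemma}\label{lem two}
Let $I\subset\R$ be a compact interval of positive length, and let $A,\epsilon>0$. There is a constant $C$ with the following property. If $M,M'\ge1$ and $\phi$ is entire, with $|\phi|\le M$ on $I$ and $|\phi(\zeta)|\le M'e^{A|\zeta|}$ on $\mathbb C$, then $|\phi(\zeta)|\le CM(M')^\epsilon$ for $|\zeta|\le1$.
\end{lemma}

\begin{proof}
In the domain $\{|\zeta|<R\}\setminus I$, the harmonic measure of the outer circle tends to zero as $R\to\infty$, uniformly for $|\zeta|\le1$. Fix $R$ so that it is at most $\epsilon$ there. The two-constants theorem \cite[Sec.\ 4.3]{Ran} gives $|\phi(\zeta)|\le M(M'e^{AR})^\epsilon$.
\end{proof}

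\section{Proof of Theorem \ref{thm main} and Corollary \ref{cor coulomb}}\label{sec main}

\subsection{The multilinear estimate}

\begin{proposition}\label{prop short}
Let $t\le T<t_*$. For all times $0=s_0<\dots<s_{k+1}=t$ there is a parent map on $\{1,\dots,k\}$ such that, for all $F_j$ of finite seminorm, $T_s(F_1,\dots,F_k)$ has a continuous kernel bounded by
\[
C^{k+1}t^{-d/2}\prod_{j=1}^k\|F_j\|_{\tau_j},\qquad\tau_j=|s_j-s_{j^*}|.
\]
The constant $C$ depends only on $H_0$ and $T$.
\end{proposition}

\begin{proof}
Let $\Delta_j=s_{j+1}-s_j$, and let $\Delta_p$ be the largest of these gaps, so that $\Delta_p\ge t/(k+1)$. Put $j^*=j-1$ for $j\le p$ and $j^*=j+1$ for $j>p$. The $\tau_j$ are then exactly the gaps other than $\Delta_p$. By multilinearity we may assume $F_j(x)=f_j(P_{E_j}x)b_j(x)$. Put $d_j=\dim E_j$.

\emph{Step 1: the phase.} For $X=(x_1,\dots,x_k)\in\R^{kd}$, with $x_0=y$ and $x_{k+1}=x$, let
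\[
\Psi(X;x,y)=\sum_{j=0}^kS_{\Delta_j}(x_{j+1},x_j),\qquad\Psi(X;0,0)=\tfrac12X\cdot QX,
\]
with $Q$ symmetric. The number $\Psi(X;0,0)$ is the action of a piecewise classical path in $H^1_0(0,t)$. By Lemma \ref{lem cl}(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq Q}
X\cdot QX\ge c\,X\cdot Q_0X,\qquad X\cdot Q_0X:=\sum_{j=0}^k\frac{|x_{j+1}-x_j|^2}{\Delta_j}\quad(x_0=x_{k+1}=0).
\end{equation}
Let $E=\bigoplus E_j\subset\R^{kd}$, let $Y=E^\perp$ have dimension $r$, and let $Q_Y$ be the restriction of the form $Q$ to $Y$. We need two bounds on $Q_Y$.

Discard the term $j=p$ in \eqref{eq Q}, and integrate in the order $x_p,\dots,x_1$ and then $x_{p+1},\dots,x_k$. This gives
\begin{equation}\label{eq det}
\begin{split}
\frac{(2\pi)^{r/2}}{(\det Q_Y)^{1/2}}=\int_Ye^{-\frac12X\cdot QX}dX&\le\int_Y\prod_{j=1}^ke^{-c|x_j-x_{j^*}|^2/(2\tau_j)}dX\\
&\le C^k\prod_{j=1}^k\tau_j^{(d-d_j)/2}.
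\end{split}
\end{equation}
Next, $Q_0^{-1}$ is the covariance matrix of the Brownian bridge at the times $s_j$, with diagonal entries $s_j(t-s_j)/t\le T$. By interlacing of eigenvalues, $\tr Q_Y^{-1}\le\tr Q^{-1}\le c^{-1}\tr Q_0^{-1}\le Ck$. Since $(1+\lambda^2)^{1/4}\le e^{\lambda/2}$ for $\lambda\geq0$, we get
\begin{equation}\label{eq tr}
\det(I+Q_Y^{-2})^{1/4}\le C^k.
\end{equation}

\emph{Step 2: a Gaussian integral.} Let $g$ now denote the standard Gaussian density on $\R^{kd}$. It factors as $g_E\otimes g_Y$. For $u\in E$ and $W,\Xi\in\R^{kd}$ put
\[
\Lambda(x,y;u,W,\Xi)=\int_Ye^{i\Psi(u+v;x,y)+i\Xi\cdot(u+v)}g(u+v-W)\,dv .
\]
Write $W=W'+W''\in E\oplus Y$. As a function of $v$, the phase is $\frac12v\cdot Q_Yv+\zeta\cdot v$ plus a real constant, where $\zeta\in Y$ does not depend on $W$. Therefore
\[
|\Lambda|=\frac{g_E(u-W')}{\det(I+Q_Y^2)^{1/4}}\exp\Big(-\frac12\big|(I+Q_Y^2)^{-1/2}(Q_YW''+\zeta)\big|^2\Big).
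\]
Integrating, and using \eqref{eq det} and \eqref{eq tr}, we find
\begin{equation}\label{eq Lam}
\int|\Lambda|\,dW=\frac{(2\pi)^{r/2}}{(\det Q_Y)^{1/2}}\det(I+Q_Y^{-2})^{1/4}\le C^k\prod_{j=1}^k\tau_j^{(d-d_j)/2}.
\end{equation}
The value of this integral does not depend on $x,y,u,\Xi$.

\emph{Step 3: the kernel.} Represent each $b_j$ as in \eqref{eq inv} by a function $\beta_j$. Put $\beta=\bigotimes\beta_j$ and $f=\bigotimes f_j$. We claim that the kernel of $T_s$ is
\begin{equation}\label{eq ker}
c_s\iiint f(u)\,\beta(W,\Xi)\,\Lambda(x,y;u,W,\Xi)\,dW\,d\Xi\,du,
\end{equation}
where $c_s$ is the product of the constants in \eqref{eq u0} for the gaps $\Delta_j$. The integral converges absolutely by \eqref{eq Lam}.

If each $\beta_j(z,\xi)$ is truncated to $|z|\le R$, then each $F_j$ is integrable, and the claim follows from Fubini's theorem. As $R\to\infty$, the truncated $F_j$ converge boundedly and pointwise, so the operators converge strongly. The expressions \eqref{eq ker} also converge boundedly and pointwise. This proves the claim.

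Consider the measure $|f(u)|\sup_{W_1}|\beta(W_1,\Xi)|\,dW\,d\Xi\,du$. The function $\Lambda$ is pointwise continuous in $(x,y)$, and its $L^1$ norm for this measure is constant. By Scheff\'e's lemma it depends continuously on $(x,y)$ in $L^1$. So \eqref{eq ker} is continuous.

Finally, Lemma \ref{lem cl}(i) gives $|c_s|\le C^{k+1}\Delta_p^{-d/2}\prod\tau_j^{-d/2}$. Hence \eqref{eq ker} is bounded by
\[
C^{k+1}\Big(\frac{k+1}t\Big)^{d/2}\prod_{j=1}^k\tau_j^{-d_j/2}\|f_j\|_{L^1}\|b_j\|_{\Sj}.
\]
The factor $(k+1)^{d/2}$ is absorbed in $C^{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
By Proposition \ref{prop short}, Lemma \ref{lem sum} applies with $p_m=\|\cdot\|_{mh}$, with $C_0=Ct^{-d/2}$, and with $C_1$ independent of $n$ and $t$. Let $F=e^{-ihV}-1$. Lemma \ref{lem exp} gives
\[
p_m(F)\le Ch\kappa_V(mh)\le hA+w(m),\qquad w(m)=h\big(C\kappa_V(mh)-A\big)_+ .
\]
Since $\kappa_V$ is non-increasing and integrable, we can fix $A$ so large that
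\[
\sum_mw(m)\le\int_0^T(C\kappa_V-A)_+\,d\tau\le\epsilon_0 .
\]
This proves (1).

For (2), fix $t$ and apply Lemma \ref{lem dense} to each $v_\alpha$. We obtain $V=V^\delta+W^\delta$, where $V^\delta\in\Sj(\rd)$ and $W^\delta=\sum f_{\alpha,\delta}\circ\ell_\alpha$. Moreover $\kappa_{W^\delta}\le3\kappa_V$, and $\gamma_\delta:=\int_0^T\kappa_{W^\delta}\to0$. Put $F^\delta=e^{-ihV^\delta}-1$, so that
\[
F-F^\delta=e^{-ihV^\delta}\big(e^{-ihW^\delta}-1\big).
\]
For $n\ge n(\delta)$ we have $\|e^{-ihV^\delta}\|_{\Sj}\le2$, and Lemma \ref{lem exp} then gives $\sum_mp_m(F-F^\delta)\le C\gamma_\delta$. By Lemma \ref{lem sum}, for small $\delta$,
\begin{equation}\label{eq lip}
\sup_{\rdd}\big|r_{n,t}-r_n[F^\delta]\big|\le C\gamma_\delta\qquad(n\ge n(\delta)),
\end{equation}
with $C$ independent of $n$ and $\delta$. By Theorem \ref{thm NT}, and since $e^{-ihV^\delta}\to1$ uniformly, $r_n[F^\delta]$ converges locally uniformly to the kernel $u_t^\delta$ of $e^{-it(H_0+V^\delta)}$. Thus $r_{n,t}$ is uniformly Cauchy on every compact set. This proves (2), and it also shows that the limit satisfies
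\begin{equation}\label{eq udelta}
\|u_t-u_t^\delta\|_{L^\infty}\le C\gamma_\delta .
\end{equation}

We turn to (3). By (1), (2) and dominated convergence, $e_{n,t}\to u_t$ in $\mathcal S'(\rdd)$. In the first two cases, Trotter's formula holds in $L^2$ (see \cite[Thms.\ VIII.31 and X.51]{RS}) and identifies the limit.

Now let $V$ be real and $q\ge0$. For $w\in\cK(\R^\nu)$, the heat kernel bound gives $\|e^{\tau\triangle}|w|\|_{L^\infty}\le CK(\tau,w)$. Hence $\|(1-\triangle)^{-1}|w|\|_{L^\infty}\le C\int_0^TK(\tau,w)\,d\tau$. Schur's test, with the test function $|w|^{1/2}$, bounds $|w|^{1/2}(1-\triangle)^{-1}|w|^{1/2}$ on $L^2$ by the same quantity. Therefore
\[
\int|w||\psi|^2\le C\|\psi\|_{H^1(\R^\nu)}^2\int_0^TK(\tau,w)\,d\tau .
\]
Apply this to $|\psi|$ in each variable $\ell_\alpha x$, and use the diamagnetic inequality $|\nabla|\psi||\le|(D-\Omega x)\psi|$. We get
\[
\int|W^\delta||\psi|^2\le C\gamma_\delta\,\langle(H_0+1)\psi,\psi\rangle
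\]
on the form domain of $H_0$. So $V$ is infinitesimally form bounded, the form sum exists, and $H_0+V^\delta\to H_0+V$ in the norm resolvent sense \cite[Thms.\ X.17 and VIII.25]{RS}. The unitary groups then converge strongly, and \eqref{eq udelta} identifies $u_t$.\qed

\subsection{Proof of Corollary \ref{cor coulomb}}
Here $B_t=tG$, so $t_*=\infty$. The potential is admissible with $\nu=3$, by Lemma \ref{lem ex}(i) with $\beta=1$. The usual Coulomb Hamiltonian is the form sum, so Theorem \ref{thm main} applies.\qed

\section{Proof of Theorem \ref{thm long}}\label{sec long}

Let $\delta_n$ be the smallest non-zero value of $\rho(mh)$ for $1\le m\le n$, and put $\rho_n=\max\{\rho,\delta_n\}$. Under the hypotheses of the theorem, $\rho(mh)$ can vanish only for the oscillator with $t/\pi$ rational. Since $|mh-z|=t|m/n-z/t|$, the definition of $\mu(t)$ gives
\begin{equation}\label{eq dioph}
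\delta_n\ge c\,n^{-\mu'}\qquad\text{for each }\mu'>\mu(t),
\end{equation}
with $c$ depending on $\mu'$. For continuous $F$ we now use the seminorm
\[
[F]_\tau=\inf\big\{\|b\|_{\FM}+\|f\|_{L^\infty}+\tau^{-d/2}\|f\|_{L^1}:F=b+f\big\}.
\]
It satisfies $[bF]_\tau\le\|b\|_{\FM}[F]_\tau$.

\begin{proposition}\label{prop long}
Let $H_0$ and $t$ be as in Theorem \ref{thm long}, and let $0=s_0<\dots<s_{k+1}=t$ be multiples of $h$. There is a parent map on $\{1,\dots,k\}$ such that $T_s(F_1,\dots,F_k)$ has a continuous kernel bounded by
\[
C^{k+1}\prod_{j=1}^k[F_j]_{\tau_j},\qquad\tau_j=\rho_n(|s_j-s_{j^*}|).
\]
The constant $C$ depends only on $H_0$ and $t$.
\end{proposition}

\begin{proof}
\emph{Step 1: the parent map.} Put $a_j=\dist(s_j,\Sigma)$. Then $a_0=0$ and $a:=a_{k+1}>0$. Choose an interval $(r,r')\subset(0,a)$ of length at least $a/(k+1)$ which contains no $a_j$. Set
\[
I=\{j:a_j\le r\}\ni0,\qquad J=\{j:a_j\ge r'\}\ni k+1.
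\]
Since $\Sigma+Z\subset\Sigma$, we have $a_j\le a_i+\rho(s_j-s_i)$ for $i<j$. Hence
\begin{equation}\label{eq mixed}
\rho(s_j-s_i)\ge\frac a{k+1}\qquad(i<j,\ i\in I,\ j\in J).
\end{equation}
For $j\in I\setminus\{0\}$, let $j^*$ minimize $\rho(s_j-s_i)$ among all $i<j$. For $j\in J\setminus\{k+1\}$, let $j^*$ minimize $\rho(s_i-s_j)$ among all $i>j$ in $J$. An orbit of this map decreases while it is in $I$. Once in $J$, it stays there and increases. So there are no cycles.

\emph{Step 2: blocks.} Write $F_j=b_j+f_j$ and expand. Consider the term in which $f_j$ is chosen exactly for $j\in S$. Write each remaining $b_j$ as an integral of plane waves. It suffices to replace these $b_j$ by plane waves, and to show that the resulting operator has a continuous kernel bounded by
\begin{equation}\label{eq goal}
C^{k+1}\prod_{j\in S}\big(\|f_j\|_{L^\infty}+\tau_j^{-d/2}\|f_j\|_{L^1}\big).
\end{equation}
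Call a pair $(i,j)$ of consecutive elements of $S\cup\{0,k+1\}$ a \emph{block}. The part of the operator between $s_i$ and $s_j$ is $U_0(s_j-s_i)$ composed with a phase-space shift, up to a unimodular constant. If $s_j-s_i\notin Z$, its kernel is continuous and bounded by $C\rho(s_j-s_i)^{-d/2}$, by Lemma \ref{lem cl}(i).

Assume first that all blocks have $s_j-s_i\notin Z$. The kernel is then an absolutely convergent integral. It is continuous, and bounded by
\[
\prod_{j\in S}\|f_j\|_{L^1}\prod_{\text{blocks}}C\rho(s_j-s_i)^{-d/2}.
\]
Charge the block $(i,j)$ to $j$ if $j\in I$, and to $i$ if $i,j\in J$. A block charged to $l$ has $l\in S$ and $\rho(s_j-s_i)\ge\tau_l$. No index is charged twice.

The uncharged blocks have $i\in I$ and $j\in J$. For each of them, $[s_i,s_j)$ contains the right endpoint of a component of $\{\sigma\in[0,t]:\dist(\sigma,\Sigma)\le r\}$. So their number is at most $\#(\Sigma\cap[0,2t])$. By \eqref{eq mixed}, they contribute at most a fixed power of $C(k+1)$. For an uncharged $l\in S$ we use $1\le t^{d/2}\tau_l^{-d/2}$. This proves \eqref{eq goal}.

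\emph{Step 3: exact resonances.} It remains to consider the oscillator when some blocks have $s_j-s_i\in\pi\mathbb Z$. Such a block acts as $\varphi\mapsto e^{i(\xi\cdot x+\vartheta)}\varphi(\pm x+z)$. Group the indices joined by these blocks into clusters. Each cluster acts as a map of the same type, composed with multiplication by a product of translates and reflections of its functions $f_j$. The indices $0$ and $k+1$ lie in different clusters, because $t\notin Z$.

For these two clusters, bound the product in $L^\infty$. For every other cluster, bound it in $L^1$, using the $L^1$ norm of one factor of our choice and the $L^\infty$ norms of the rest. Charge the non-resonant blocks as in Step 2. The number $a_j$ is constant on a cluster, so each cluster lies in $I$ or in $J$. It therefore receives at most one charge, and the clusters of $0$ and $k+1$ receive none. Use the $L^1$ norm at the charged index, if there is one. We obtain \eqref{eq goal} again. The kernel is continuous because the $f_j$ are.
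\end{proof}

We can now prove the theorem. If $\mu(t)=\infty$, then $s>d/2$, so $V\in\FM$ and $r_{n,t}$ is uniformly bounded by \eqref{eq dyson} and the plane-wave expansion; Theorem \ref{thm NT} gives the convergence. Otherwise we may adjust $s$ so that $s\ge0$ and $\theta:=d/2-s$ lies in $(0,1/\mu(t))$. Then \eqref{eq dioph} shows that $h\delta_n^{-\theta}\to0$.

For $s\geq0$, the space $\mathcal A=H^s\cap L^\infty$ is a Banach algebra without unit \cite[Lem.\ A.8]{Tao}. Let $W$ be continuous, supported in a fixed ball, and in a bounded subset of $\mathcal A$. The power series gives $\|e^{-ihW}-1\|_{\mathcal A}\le Ch\|W\|_{\mathcal A}$. By Lemma \ref{lem ex}(ii),
\begin{equation}\label{eq Hs}
[e^{-ihW}-1]_\tau\le Ch\,\tau^{-\theta}\|W\|_{\mathcal A},\qquad0<\tau\le t.
\end{equation}
Each $z\in Z$ has at most two grid points at distance less than $h$. Comparing the other terms with an integral, we find for $0<\eta\le t$
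\begin{equation}\label{eq riem}
\sum_{1\le m\le n,\ \rho(mh)\le\eta}h\,\rho_n(mh)^{-\theta}\le C\big(\eta^{1-\theta}+h\delta_n^{-\theta}\big).
\end{equation}

Apply Lemma \ref{lem sum} with $p_m=[\,\cdot\,]_{\rho_n(mh)}$ and $F=e^{-ihV}-1$. Take $w(m)=p_m(F)$ if $\rho(mh)\le\eta$, and $w(m)=0$ otherwise. By \eqref{eq Hs} and \eqref{eq riem}, the hypotheses hold for a small fixed $\eta$ and all large $n$, with $A=C\eta^{-\theta}$. Hence the kernels $r_{n,t}$ are continuous and uniformly bounded.

Let $V^\epsilon\in C_c^\infty$ be mollifications of $V$, so that $V^\epsilon\to V$ in $\mathcal A$, and put $F^\epsilon=e^{-ihV^\epsilon}-1$. For $n\ge n(\epsilon)$ we have $\|e^{-ihV^\epsilon}\|_{\FM}\le2$. Using \eqref{eq Hs} with $W=V-V^\epsilon$, and \eqref{eq riem} with $\eta=t$, we get
\[
\sum_mp_m(F-F^\epsilon)\le C\|V-V^\epsilon\|_{\mathcal A}.
\]
Lemma \ref{lem sum} now gives the analogue of \eqref{eq lip}, and Theorem \ref{thm NT} shows as before that $r_{n,t}$ converges locally uniformly. Since $V$ is bounded, $e_{n,t}$ has the same limit, and Trotter's formula identifies it.\qed

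\section{Proof of Theorem \ref{thm sharp}}\label{sec sharp}

We first show that a discrete Born term grows like a power of $1/\delta_n$. We then show, by analyticity, that the higher-order terms cannot cancel this growth on an open set of potentials.

\subsection{The choice of subsequence}
We define an infinite set $\mathcal N$ of integers $n$, and for each $n\in\mathcal N$ an index $\bar m$ and a number $\eta$.

\emph{Case 1: $\mu(t)=1$.} Put $\bar m=1$, $\eta=h$ and $\mu'=1$. For the free particle, and for the oscillator with $t<\pi$, take all large $n$. For the oscillator with $t=\pi n_1/n_2>\pi$ in lowest terms, take all large $n$ coprime to $n_1$. In this last situation $n_2\ge2$, and
\begin{equation}\label{eq arith}
mh-l\pi\in\frac\pi{n_2n}\mathbb Z,\qquad mh=l\pi\ \text{ with }\ 0\le l\le t/\pi\ \text{ forces }\ l=0 .
\end{equation}
Indeed, $mn_1=ln_2n$ implies that $n_1$ divides $l$, while $l<n_1$.

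\emph{Case 2: the oscillator, with $t>\pi$ and $t/\pi$ irrational.} Choose $1<\mu'<\mu(t)$ with $\alpha<d/2-1/\mu'$. Take the large $n$ for which $|\pi/t-\bar m/n|<n^{-\mu'}$ for some integer $\bar m$, and put $\eta=\bar mh-\pi$. Then $0<|\eta|\le tn^{-\mu'}=o(h)$. If $|mh-l\pi|<h/2$ with $1\le m\le n$, then $m=l\bar m$ and $mh-l\pi=l\eta$. Hence $\delta_n=|\eta|$.

In both cases, for $n\in\mathcal N$, no $mh$ with $1\le m\le n$ is exceptional, $\delta_n\to0$, and
\begin{equation}\label{eq scales}
c\delta_n\le|\eta|\le C\delta_n,\qquad h\ge c\,\delta_n^{1/\mu'}.
\end{equation}

\subsection{The first Born term}
For $W\in X^\alpha$ let
\[
\beta_n(W)=-ih\sum_{m=1}^{n-1}\int u^0_{t-mh}(0,z)\,W(z)\,u^0_{mh}(z,0)\,dz .
\]
We claim that for large $n\in\mathcal N$,
\begin{equation}\label{eq lower}
\sup_{\|W\|_{X^\alpha}\le1}|\beta_n(W)|\ge c\,\delta_n^{-(d/2-1/\mu'-\alpha)}.
\end{equation}

The explicit kernels give $u^0_{t-s}(0,z)u^0_s(z,0)=b(s)e^{i\omega(s)|z|^2/2}$. For the free particle and the oscillator respectively,
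\begin{align*}
\omega(s)&=\frac1s+\frac1{t-s},&|b(s)|&=C|s(t-s)|^{-d/2},\\
\omega(s)&=\cot s+\cot(t-s),&|b(s)|&=C|\sin s\,\sin(t-s)|^{-d/2}.
\end{align*}
Both $b$ and $\omega$ are invariant under $s\mapsto t-s$. Since $t\notin Z$, the numbers $\rho(s)$ and $\rho(t-s)$ cannot both be small. Therefore
\[
|b(mh)|\le C\delta_n^{-d/2},\qquad|b(\bar mh)|\ge c\delta_n^{-d/2},\qquad\omega(\bar mh)=\eta^{-1}+O(1).
\]
We also have, for large $n\in\mathcal N$,
\begin{equation}\label{eq sep}
|\omega(mh)-\omega(\bar mh)|\ge c/\delta_n\qquad(m\ne\bar m,\ n-\bar m).
\end{equation}
If not, then $\omega(mh)=(1+o(1))/\eta$ along a subsequence. After possibly replacing $m$ by $n-m$, this gives $mh-l\pi=(1+o(1))\eta$ for an integer $0\le l\le t/\pi$, with $l=0$ for the free particle. In Case 1 we get $(m-1)h-l\pi=o(h)$, so $l=0$ and $m=1$, by \eqref{eq arith} if $t>\pi$. In Case 2 we get $(m-l\bar m)h=(1-l+o(1))\eta=o(h)$, so $m=l\bar m$ and then $l=1$. Either conclusion contradicts the choice of $m$.

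Take $\chi\in C_c^\infty(\{1<|z|<2\})$ with integral $1$, and set
\[
W(z)=\chi(z)e^{-i\omega(\bar mh)|z|^2/2},\qquad\|W\|_{C^\alpha}\le C\delta_n^{-\alpha}.
\]
The terms $m=\bar m$ and $m=n-\bar m$ of $\beta_n(W)$ are equal, and each has modulus at least $ch\delta_n^{-d/2}$. By \eqref{eq sep} and two integrations by parts, all the other terms together contribute $O(\delta_n^{2-d/2})$. By \eqref{eq scales}, $|\beta_n(W)|\ge c\delta_n^{1/\mu'-d/2}$. Taking the real or the imaginary part of $W$ proves \eqref{eq lower}.

\subsection{The full kernel}
Let $V$ be continuous, complex-valued and supported in the annulus. For $n\in\mathcal N$ put $\Phi_n(V)=e_{n,t}(0,0)$, which equals $r_n[e^{-ihV}-1](0,0)$ because $V(0)=0$. By \eqref{eq dyson} this is a finite sum of absolutely convergent integrals. So $\Phi_n$ is continuous for the supremum norm, it is entire on finite-dimensional subspaces, and its differential at $0$ is $\beta_n$.

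Put $F=e^{-ihV}-1$, and group the terms of \eqref{eq dyson} by the first and last occurrence of $F$. The operator becomes
\[
U_0(t)+\sum_mU_0(t-mh)FU_0(mh)+\sum_{m<m'}U_0(t-m'h)F\,R_{m'-m}\,FU_0(mh),
\]
where $R_l=U_0(h)[e^{-ihV}U_0(h)]^{l-1}$ has norm at most $e^{t\|V\|_\infty}$ on $L^2$. We have $|u^0_{mh}|\le C\delta_n^{-d/2}$ and $\|F\|_{L^1}+\|F\|_{L^2}\le Ch\|V\|_\infty e^{h\|V\|_\infty}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq apriori}
|\Phi_n(V)|\le C\delta_n^{-d}e^{C\|V\|_\infty}.
\end{equation}

Suppose that the set of $V\in X^\alpha$ with $\sup_{n\in\mathcal N}|\Phi_n(V)|<\infty$ is not meagre. It is a countable union of closed sets. So there are $M\ge1$ and a closed ball in $X^\alpha$, with centre $V_1$ and radius $2r$, on which $|\Phi_n|\le M$ for all $n\in\mathcal N$. For $\|W\|_{X^\alpha}\le1$ consider the entire function
\[
\phi(\zeta,\lambda)=\Phi_n(\zeta V_1+\lambda W).
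\]
It is bounded by $M$ for real $\zeta,\lambda$ with $|\zeta-1|\le r/(1+\|V_1\|_{X^\alpha})$ and $|\lambda|\le r$. By \eqref{eq apriori} it is bounded by $C\delta_n^{-d}e^{C(|\zeta|+|\lambda|)}$ on $\mathbb C^2$.

Let $\epsilon>0$. Lemma \ref{lem two} in the variable $\zeta$ gives $|\phi(0,\lambda)|\le C_\epsilon\delta_n^{-d\epsilon}$ for $\lambda\in[-r,r]$. A second application, in the variable $\lambda$, gives $|\phi(0,\lambda)|\le C_\epsilon\delta_n^{-2d\epsilon}$ for complex $|\lambda|\le1$. By Cauchy's inequality,
\[
|\beta_n(W)|=|\partial_\lambda\phi(0,0)|\le C_\epsilon\,\delta_n^{-2d\epsilon},
\]
with $C_\epsilon$ independent of $n$ and $W$. For $2d\epsilon<d/2-1/\mu'-\alpha$ this contradicts \eqref{eq lower}.\qed

\end{document}
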